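\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\renewcommand{\qed}{\hfill$\blacksquare$}
\newcommand{\dia}{\hfill$\diamond$}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}

\title[A Short Proof for Fewnomial Systems with Many Roots]
{Fewnomial Systems with Many Roots: One Short Proof for All Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Phillipson and Rojas found an explicit system of $n$ polynomials in $n$
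variables, with $n+2$ exponent vectors in all, that has $n+1$ non-degenerate
roots of fixed phase over every local field. They deduced lower bounds for
systems with any number of exponent vectors. We reprove both results in full.
The key is a one-line identity for an alternating product of binomials. It
reduces the search for each root to a univariate equation close to $y=1$, which
the Intermediate Value Theorem or Hensel's Lemma then solves. No polyhedral or
tropical geometry is needed.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $L$ is a local field: $\R$ or $\C$ (the {\em Archimedean} case), a
finite extension of $\Q_p$, or $\F_q((t))$. An {\em $(n+k)$-nomial $n\times n$
system over $L$} is an $n$-tuple of Laurent polynomials in $x_1,\ldots,x_n$,
with coefficients in $L$, whose supports have a union of cardinality $n+k$. A
root is {\em non-degenerate} when the Jacobian matrix is invertible there.
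Fewnomial theory \cite{few} asks how many such roots there can be when the
degrees are unrestricted. Over $\R$ one usually counts positive roots.
Phillipson and Rojas \cite{pr} count roots over any $L$ as follows.

\begin{dfn}
For Archimedean $L$, the {\em (generalized) phase} of $y\in L^*$ is $y/|y|$.
For non-Archimedean $L$, let $\cO$ be the ring of integers, $\fM$ its maximal
ideal, and $\rho$ a fixed generator of $\fM$. The phase of $y$ is then the
class of $y\rho^{-\ord y}$ mod $\fM$. A point of $(L^*)^n$ has phase $1$ if each
of its coordinates does. We write $Y_L(n,k)$ for the supremum of the number of
non-degenerate roots of phase $1$ of an $(n+k)$-nomial $n\times n$ system over
$L$. \dia
\end{dfn}

\noindent
For $\Q_p$ and $\F_q((t))$ we take $\rho=p$ and $\rho=t$. In one variable the
following bounds are classical or due to Lenstra \cite{lenstra}, Avenda\~no and
Krick \cite{ak}, and Poonen \cite{poonen}.

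\begin{thm}\label{thm:uni}
For all $k\geq1$ we have:
(1) $Y_\R(1,k)\geq k$,
(2) $Y_{\Q_2}(1,k)\geq 2k$,
(3) $Y_{\Q_2}(1,2)\geq 6$,
(4) $Y_{\Q_p}(1,k)\geq 2k-1$ for $p\geq3$, and
(5) $Y_{\F_q((t))}(1,k)\geq\frac{q^k-1}{q-1}$.
\end{thm}

\noindent
As in \cite{pr}, these bounds serve only to fill in the table below. For
completeness we prove them in Section \ref{sec:wrap}.

\subsection{The Systems and Their Roots}
Our goal is a short proof of the next two theorems, which are the main results
of \cite{pr} (Theorems 1.5 and 1.6 of the arXiv version).

\begin{thm}\label{thm:big}
Let $L$ be any local field.
\begin{enumerate}
\item For all $n\geq1$ we have
$Y_L(n,2)\geq\max\{Y_L(1,1)^{n-1}Y_L(1,2),\,n+1\}$.
\item If $n\geq k-1\geq1$, and $n=a(k-1)+r$ with $0\leq r<k-1$, then
\[ Y_L(n,k)\geq\max\left\{Y_L(1,1)^{n-k+1}Y_L(1,2)^{k-1},\;
Y_L(a,2)^{k-1-r}Y_L(a+1,2)^r\right\}. \]
\item If $1\leq n\leq k-1$, and $n+k-1=bn+s$ with $0\leq s<n$, then
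\[ Y_L(n,k)\geq Y_L(1,b)^{n-s}Y_L(1,b+1)^s. \]
\end{enumerate}
In particular, each entry of the following table is a lower bound for
$Y_L(n,k)$.
\begin{center}\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c}
$L$ & $n\geq k-1\geq1$ & $1\leq n\leq k-1$\\ \hline
$\R$ & $(a+1)^{k-1-r}(a+2)^r$ & $b^{n-s}(b+1)^s$\\
$\Q_2$ & $2^n3^{k-1}$ & $2^nb^{n-s}(b+1)^s$\\
$\Q_p$ $(p\geq3)$ & $(a+1)^{k-1-r}(a+2)^r$ & $(2b-1)^{n-s}(2b+1)^s$\\
$\F_q((t))$ & $\max\{q+1,a+1\}^{k-1-r}\max\{q+1,a+2\}^r$ &
$\left(\frac{q^b-1}{q-1}\right)^{n-s}\left(\frac{q^{b+1}-1}{q-1}\right)^s$
\end{tabular}
\end{center}
\end{thm}

The substance of Theorem \ref{thm:big} is the bound $n+1$, and one explicit
family attains it. Call $\eps\in L^*$ {\em small} if $0<\eps\leq1/4$ (for
Archimedean $L$), or if $\eps$ has phase $1$ and lies in $\fM$ (for
non-Archimedean $L$). Thus $1/4\in\R$, $p\in\Q_p$, and $t\in\F_q((t))$ are
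small. Put
\[ \beta_1(x):=\eps+x^2 \qquad\text{and}\qquad
\beta_i(x):=1+\eps^{2i-3}x^2 \quad\text{for } i\geq2. \]

\begin{thm}\label{thm:family}
Let $n\geq2$, let $\eps\in L^*$ be small, and set $x_{n+1}:=1$. Then the
$(n+2)$-nomial $n\times n$ system $G_\eps:=(g_1,\ldots,g_n)$, where
\[ g_i:=x_ix_{i+1}-\beta_i(x_1), \]
has exactly $n+1$ roots over the algebraic closure of $L$. All of them lie in
$(L^*)^n$, have phase $1$, and are non-degenerate.
\end{thm}

\noindent
Over $\R$, the statement in \cite{pr} covers $\eps=1/4$ and all sufficiently
small $\eps>0$. Here the whole interval $(0,1/4]$ comes at no extra cost.

The first coordinates of the roots are located by the following lemma. Let $D$
be the real interval $(1/2,2)$ in the Archimedean case, and let $D:=1+\fM$
otherwise. For small $\eps$, the sets $\eps^jD$ with $j\in\Z$ are pairwise
disjoint.

\begin{lemma}\label{lemma:key}
Let $n\geq2$ and let $\eps$ be small. Let $A$ (resp.\ $B$) be the product of
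the $\beta_i$ over all odd (resp.\ even) $i\in\{1,\ldots,n\}$. Then
$P(x):=A(x)-xB(x)$ has a root in $\eps^{1-j}D$ for each $j\in\{0,\ldots,n\}$.
\end{lemma}

\subsection{Earlier Proofs and Related Bounds}
Bihan \cite{bihan} obtained $Y_\R(n,2)=n+1$ using dessins d'enfants. The proof
of Theorem \ref{thm:family} in \cite{pr} builds a mixed subdivision with $n+1$
mixed cells. It then applies Sturmfels' extension of Viro's Theorem
\cite{sturmfels}, a non-Archimedean analogue by Avenda\~no and Ibrahim
\cite{ai}, and Bernstein's Theorem. The value $\eps=1/4$ takes two further
lemmata, proved by numerical estimates and a case analysis on parities. Bihan
and Dickenstein \cite[Sec.\ 5]{bd} revisit the system over $\R$, again by
patchworking.

Very recently, Bihan \cite{bihan26} and Wang and Wang \cite{ww} independently
proved $Y_\R(n,k)\geq\binom{n+k-1}{n}$, which supersedes the first row of the
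table. The former proof uses patchworking. The latter is elementary: it applies
Rolle's Theorem to a system with real exponents, and then approximates these by
rationals. Both constructions are over $\R$, and neither concerns $G_\eps$.

Several ingredients below are borrowed. Elimination to one variable is standard
for systems with $n+2$ exponent vectors \cite{bbs}. In \cite{pr} it yields a
polynomial $R_n$ with $R_n(x^2)=-P(x)P(-x)$, which is studied there with the
Intermediate Value Theorem and Hensel's Lemma, at the same scales $\eps^{1-j}$
that we use. The product construction of Section \ref{sub:big} appears in
\cite{brs,pr}, and over $\R$ as \cite[Prop.\ 2.1]{bss}. Our contribution is
Identity (\ref{eq:shift}), which treats all $n+1$ roots and all fields alike
and replaces the numerical estimates. Together with a direct check of the
Jacobian, it also makes the polyhedral arguments unnecessary.

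\section{Background: Phases and Hensel's Lemma}
Fix a small $\eps$, and let $U$ be the subgroup of $L^*$ generated by $\eps$
and $D$. So $U$ is $\R_+$ or $\eps^\Z(1+\fM)$, and its elements have phase $1$.
Moreover,
\begin{equation}\label{eq:U}
1+\eps^\ell y^2\in U \quad\text{for all } y\in U
\text{ and all odd } \ell\in\Z.
\end{equation}
This is clear for $U=\R_+$. Otherwise the valuation of $w:=\eps^\ell y^2$ is an
odd multiple of $\ord\eps$, hence nonzero, so $1+w$ lies in $1+\fM$ or in
$w(1+\fM)$. In particular, every $\beta_i$ maps $U$ into $U$.

We use Hensel's Lemma in its usual form: if $f\in\cO[x]$, $\alpha\in\cO$, and
$|f(\alpha)|<|f'(\alpha)|^2$, then $f$ has a simple root in $\cO$ within
distance $|f(\alpha)/f'(\alpha)|$ of $\alpha$.

\begin{ex}
For $n=2$ and $\eps=1/4$ we have $4P(x)=(1-x)(x^2-3x+1)$. The roots
$\frac{3-\sqrt5}{2}$, $1$, and $\frac{3+\sqrt5}{2}$ lie in
$\left(\frac18,\frac12\right)$, $\left(\frac12,2\right)$, and $(2,8)$, as Lemma
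\ref{lemma:key} predicts. \dia
\end{ex}

\section{Proving the Main Results}

\subsection{Theorem \ref{thm:big}: Products of Systems}\label{sub:big}
Suppose $F_1,\ldots,F_m$ are systems in disjoint sets of variables, with $F_i$
an $(n_i+k_i)$-nomial $n_i\times n_i$ system. Divide each $F_i$ by one of its
monomials; this does not affect its non-degenerate roots of phase $1$. The
systems then share the exponent vector $0$ and no other. Taken together they
have $1+\sum_i(n_i+k_i-1)$ exponent vectors and a block-diagonal Jacobian.
Hence
\[ Y_L(n,k)\geq\prod_{i=1}^mY_L(n_i,k_i) \quad\text{whenever}\quad
n=\sum_{i=1}^m n_i \ \text{ and } \ k-1=\sum_{i=1}^m(k_i-1). \]
For Assertion (2), take as the $(n_i,k_i)$ either $n-k+1$ copies of $(1,1)$ and
$k-1$ copies of $(1,2)$, or $k-1-r$ copies of $(a,2)$ and $r$ copies of
$(a+1,2)$. For Assertion (3), take $n-s$ copies of $(1,b)$ and $s$ copies of
$(1,b+1)$. The first bound in Assertion (1) is the case $k=2$ of Assertion (2).
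The bound $n+1$ comes from Theorem \ref{thm:family} when $n\geq2$, and from
$(x-1)(x-\eps)$, with $\eps$ small, when $n=1$.

The table follows by substituting Assertion (1) and Theorem \ref{thm:uni} into
Assertions (2) and (3). In the left column, the entry for $\Q_2$ is
$2^{n-k+1}6^{k-1}$, and the entry for $L=\F_q((t))$ uses
$Y_L(m,2)\geq\max\{q+1,m+1\}$. \qed

\subsection{Theorem \ref{thm:family}: From One Variable to $n$}
Multiplying the equations $x_ix_{i+1}=\beta_i(x_1)$ over all odd $i$, and then
over all even $i$, gives
\[ x_1x_2\cdots x_n\equiv A(x_1) \quad\text{and}\quad
x_2\cdots x_n\equiv B(x_1) \]
modulo the ideal $\langle g_1,\ldots,g_n\rangle$. So $P(x_1)$ lies in this
ideal. One of $A$ and $xB$ has degree $n$ and the other has degree $n+1$, so
$\deg P=n+1$. The $n+1$ distinct roots from Lemma \ref{lemma:key} are therefore
all the roots of $P$. They are simple and lie in $U$.

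Let $\zeta_1$ be one of them, and let $\zeta_{n+1}:=1$. The equations
$g_n=\cdots=g_2=0$ successively determine
$\zeta_i=\beta_i(\zeta_1)/\zeta_{i+1}\in U$ for $i=n,\ldots,2$. Then
$\zeta_2=\beta_1(\zeta_1)B(\zeta_1)/A(\zeta_1)=\beta_1(\zeta_1)/\zeta_1$, so
$g_1$ vanishes as well. Thus $G_\eps$ has exactly $n+1$ roots, all in $U^n$.

Finally, suppose the Jacobian at a root $\zeta$ annihilates $(v_1,\ldots,v_n)$,
and let $v_{n+1}:=0$. Differentiating an expression $P(x_1)=\sum_ih_ig_i$ at
$\zeta$ gives $P'(\zeta_1)v_1=0$, so $v_1=0$. The $i$th row of the Jacobian now
gives $\zeta_{i+1}v_i+\zeta_iv_{i+1}=0$, so $v_n=\cdots=v_2=0$. \qed

\subsection{Proof of Lemma \ref{lemma:key}}
Consider the alternating products
\[ c_m(y):=\prod_{i=1}^m\left(1+\eps^{2i-1}y^2\right)^{(-1)^{i-1}},
\quad\text{so that}\quad c_0=1 \ \text{ and } \
c_{m+1}(y)\,c_m(\eps y)=1+\eps y^2. \]
For $j\in\{0,\ldots,n\}$ let
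\[ E_j(y):=y\,\frac{c_j(1/y)}{c_{n-j}(y)}. \]
By (\ref{eq:U}), these functions are defined and nonzero on $U$. Since
$\eps c_n(x/\eps)=A(x)/B(x)$, we have $E_0(x/\eps)=xB(x)/A(x)$. For $j<n$, the
recurrence for $c_m$ gives
\begin{equation}\label{eq:shift}
E_{j+1}(y)\,E_j(y/\eps)
=\frac{y^2}{\eps}\cdot
\frac{c_{j+1}(1/y)\,c_j(\eps/y)}{c_{n-j}(y/\eps)\,c_{n-j-1}(y)}
=\frac{y^2}{\eps}\cdot\frac{1+\eps/y^2}{1+y^2/\eps}=1.
\end{equation}
So if $y\in D$ and $E_j(y)=1$, then $E_0(y/\eps^j)=1$, which says that
$P(\eps^{1-j}y)=0$. It remains to solve $E_j(y)=1$ in $D$.

\medskip\noindent
{\bf Archimedean Case:} For all $y>0$ we have
\[ 1\leq c_m(y)\leq1+\eps y^2, \]
with equality on the left only for $m=0$, and on the right only for $m=1$. This
follows by induction from $c_{m+1}(y)=(1+\eps y^2)/c_m(\eps y)$, because
$1\leq c_m(\eps y)\leq1+\eps^3y^2<1+\eps y^2$.

Now let $y\in[1/2,2]$. Since $\eps\leq1/4$, both $c_j(1/y)$ and $c_{n-j}(y)$
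lie in $[1,2]$. Their ratio could equal $1/2$ or $2$ only if
$\{j,n-j\}=\{0,1\}$, which is impossible for $n\geq2$. Hence
$E_j(1/2)<1<E_j(2)$, and the Intermediate Value Theorem gives a solution in $D$.

\medskip\noindent
{\bf Non-Archimedean Case:} Write $E_j=yN_1/N_2$, where $N_1$ and $N_2$ are
products of binomials $1+\eps^{2i-1}y^{\pm2}$. The Laurent polynomial
$yN_1-N_2$ has coefficients in $\cO$ and reduces to $y-1$ mod $\fM$. After
multiplying it by a power of $y$, Hensel's Lemma gives a root in $1+\fM=D$. \qed

\begin{rem}
Since $R_n(x^2)=-P(x)P(-x)$, the roots of $R_n$ are the squares of the roots of
$P$. So $R_n$ has $n+1$ distinct roots of phase $1$, which is
\cite[Lemma 1.8]{pr}. \dia
\end{rem}

\section{Wrapping up: The Univariate Bounds of Theorem \ref{thm:uni}}
\label{sec:wrap}
The results of this section are not new, and the proofs of Theorem
\ref{thm:family} and of Assertions (1)--(3) of Theorem \ref{thm:big} do not
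depend on them.

\medskip\noindent
{\bf Assertions (1) and (2):} Use $\prod_{i=1}^k(x-i)$ and
$\prod_{i=1}^k(x^2-i^2)$, noting that every element of $\Q_2^*$ has phase $1$.
\qed

\medskip\noindent
{\bf Assertion (3):} Lenstra's trinomial is $h(x^2)$, where $h(u):=3u^5+u-4$.
We have $h(4w)/4\equiv w-1$ mod $8$ and $h(1+8w)/128\equiv w^2+w$ mod $2$. So
$h$ has one simple root in $4(1+8\Z_2)$ and two in $1+8\Z_2$. All three are
nonzero squares in $\Q_2$. \qed

\medskip\noindent
{\bf Assertion (4):} The bound is that of \cite[Thm.\ 1.6]{ak}, where it is
stated for distinct roots, and we need simple ones. Starting from $x-1$, it
suffices to gain two simple roots of phase $1$ by adding one term.

So let $f\in\Q_p[x]$ be monic of degree $d$, with at least two terms and with
$N$ simple roots of phase $1$. After rescaling $x$ by a power of $p$, we may
assume $f\in x^d+p\Z_p[x]$, so that these roots lie in $p\Z_p$. The rational
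function $\psi:=xf'/f$ is non-constant and maps $1+p\Z_p$ into $\Z_p$. By the
Inverse Function Theorem, its values at the points of $1+p\Z_p$ where
$\psi'\neq0$ form a non-empty open set. Hence there are arbitrarily large
integers $M>d$ with $\psi(\alpha)=M$ and $\psi'(\alpha)\neq0$ for some
$\alpha\in1+p\Z_p$.

Put $h:=f/x^M$. From $h'/h=(\psi-M)/x$ we get $h'(\alpha)=0$ and
$h''(\alpha)\neq0$. So $h=h(\alpha)+\frac12h''(\alpha)u^2$ for an analytic local
coordinate $u$ vanishing at $\alpha$. Choose $\gamma\neq\alpha$ close to
$\alpha$. Then $f-h(\gamma)x^M$ has two simple roots in $1+p\Z_p$, namely the
points where $u=\pm u(\gamma)$. Since $h(\gamma)$ is a unit, the new term and
its derivative tend to $0$ uniformly on $p\Z_p$ as $M\to\infty$. So for large
$M$, Hensel's Lemma also gives $N$ distinct simple roots of phase $1$ in
$p\Z_p$, near the original ones. \qed

\medskip\noindent
{\bf Assertion (5):} By linear algebra, some nonzero $\F_q((t))$-linear
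combination $f$ of $x,x^q,\ldots,x^{q^k}$ vanishes at $1,t,\ldots,t^{k-1}$. As
$f$ is $\F_q$-linear, it vanishes at all $q^k$ elements of their $\F_q$-span.
These are then all its roots, and they are simple. Exactly $\frac{q^k-1}{q-1}$
of them have phase $1$. The nonzero roots have $k$ distinct valuations, so the
Newton polygon of $f$ shows that all $k+1$ terms are present. \qed

\end{document}
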